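\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{thm}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dm}{\mathsf{D}^{-}}
\newcommand{\db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\lt}{\otimes^{\mathbf{L}}_R}
\newcommand{\spc}{\operatorname{\mathtt{Spc}}}
\newcommand{\spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\supp}{\operatorname{\mathsf{Supp}}}
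\newcommand{\spp}{\operatorname{\mathsf{Spp}}}
\newcommand{\ann}{\operatorname{\mathsf{Ann}}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\HH}{\mathsf{H}}

\title[Components of Balmer supports]{An elementary proof of Matsui's theorem on components of Balmer supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a bounded complex of finitely generated modules over a commutative noetherian ring.
Matsui showed that the connected and irreducible components of the Balmer support of $C$, taken in the right bounded derived category, correspond to those of its usual support.
We give a short self-contained proof.
The smash nilpotence theorem, on which the original argument rests, is replaced by clearing the denominators of one row vector and one column vector.
\end{abstract}

\maketitle

\section{Introduction}

Tensor triangulated geometry attaches to an essentially small tensor triangulated category $\cT$ a topological space $\spc\cT$, and to each object $X$ a closed subset $\spp X$ of that space.
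The interest of this topology comes from the following result \cite[Theorem 4.10]{B}, which we quote only as motivation.

\begin{thm}[Balmer]
The assignment $\cX\mapsto\bigcup_{X\in\cX}\spp X$ is a bijection from the radical thick tensor ideals of $\cT$ to the Thomason subsets of $\spc\cT$.
\end{thm}

Our category is $\dm(R)$, the right bounded derived category of finitely generated modules over a commutative noetherian ring $R$.
Matsui and Takahashi \cite{MT} constructed a surjection $\fs:\spc\dm(R)\to\spec R$.
It is far from injective in general: for a discrete valuation ring, its source has at least $2^{\aleph_0}$ points by Sanders and Zhang \cite{SZ}.
Nevertheless, Matsui \cite[Theorems 3.1 and 3.6]{M} obtained two theorems comparing these spaces.

\begin{thm}[Theorem \ref{noeth}]\label{introA}
A ring $R$ with $\spc\dm(R)$ noetherian has only finitely many prime ideals.
\end{thm}

\begin{thm}[Theorem \ref{main}, Corollary \ref{conn}]\label{introB}
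For every bounded complex $C$, the map $\fs$ identifies the connected (resp.\ irreducible) components of $\spp C$ with those of $\supp C$.
In particular, $\spc\dm(R)$ is connected exactly when $\spec R$ is.
\end{thm}

Our aim is a simpler proof of Theorem \ref{introB}.
Theorem \ref{introA} is included for completeness, with a shortened form of Matsui's argument.

The difficulty in Theorem \ref{introB} is to show that every complex in a prime $\cP$, bounded or not, vanishes at $\fs(\cP)$.
In \cite{M} this is imported from \cite{MT}, together with the classification of thick tensor ideals generated by bounded complexes.
These results rest on a generalization of the smash nilpotence theorem of Hopkins \cite{H} and Neeman \cite{N}.
Five further lemmas in \cite{M} then lead to the theorem.
Sanders \cite{S} recently proved the same vanishing over any quasi-compact quasi-separated scheme.
He starts from the known spectrum of the perfect complexes, proves tensor nilpotence on a Koszul complex over a local ring, and then lifts this from the stalk to the Verdier quotient by $\cP$.

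The proof below uses no tensor nilpotence, no Koszul complexes and no classification theorem, and it takes no result from \cite{M,MT,S}.
We choose $\p$ maximal with $R/\p\notin\cP$, so that each $a\notin\p$ acts invertibly on $R/\p$ modulo $\cP$.
If $X_\p\ne0$, linear algebra shows that the action of some such $a$ factors through a shift of $X\lt R/\p$.
Hence $X\notin\cP$.
The outcome is that the preimage under $\fs$ of an irreducible closed set is closed and irreducible, and this settles both kinds of components at once.

Several ingredients are borrowed.
The maximal choice of $\p$ is essentially the definition of $\fs$ in \cite{MT}, and the statement of Proposition \ref{key} follows from the results of that paper.
Comparing a domain with its fraction field and with its quotient by one element is the usual inductive step in proofs of the nilpotence theorem; see \cite{N} and \cite[Section 3]{CI}.
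Sanders also pairs a cycle with a linear form, in the top degree of a minimal free resolution, and he too concludes from a morphism that is both zero and invertible modulo $\cP$.
Our contribution is to observe that, over the domain $R/\p$ with $\p$ chosen as above, such a pairing finishes the argument directly.
Unlike \cite{S}, we need $R$ to be noetherian.

Section 2 fixes notation and lists the standard facts that we use.
Section 3 contains the proofs of the two theorems and an application.

\section{Preliminaries}

We fix a commutative noetherian ring $R$.
We write $\V(I)\subseteq\spec R$ for the closed set defined by an ideal $I$, and $\kappa(\p)$ for the fraction field of $R/\p$.
The objects of $\dm(R)$ are the complexes $X$ of finitely generated $R$-modules whose cohomology vanishes in large degrees.
Those with bounded cohomology form $\db(R)$.
Each object of $\dm(R)$ is isomorphic to a right bounded complex of free modules of finite rank.
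The tensor product is $\lt$; it is $R$-bilinear on morphisms and has unit $R$.
Irreducible spaces and components are nonempty by convention.

\begin{dfn}[\cite{B}]
\begin{enumerate}[\rm(1)]
\item
A \emph{thick tensor ideal} of $\dm(R)$ is a thick subcategory that is stable under tensoring with arbitrary objects.
Such an ideal $\cP$ is \emph{prime} if $R\notin\cP$, and $X\lt Y\in\cP$ implies $X\in\cP$ or $Y\in\cP$.
\item
The \emph{Balmer spectrum} $\spc\dm(R)$ is the set of these primes.
The \emph{Balmer supports} $\spp X:=\{\cP\mid X\notin\cP\}$, for $X\in\dm(R)$, form a basis of its closed sets.
\end{enumerate}
\end{dfn}

\begin{ex}\label{tame}
For $X\in\dm(R)$ and $\p\in\spec R$, put
$$
\supp X:=\{\q\in\spec R\mid X_\q\ne0\},\qquad
\cS(\p):=\{Y\in\dm(R)\mid Y_\p=0\},
$$
where vanishing is meant in the derived category.
Note that $\q\in\supp X$ implies $\V(\q)\subseteq\supp X$.
If $X_\p\ne0$ and $\HH^m(X_\p)$ is its top nonzero cohomology, then $\HH^m(X\lt\kappa(\p))\cong\HH^m(X_\p)\otimes_{R_\p}\kappa(\p)$ is nonzero by Nakayama's lemma.
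Therefore
\begin{equation}\label{nak}
X_\p\ne0\iff X\lt\kappa(\p)\ne0.
\end{equation}
By the K\"unneth formula over the field $\kappa(\p)$, it follows that $\cS(\p)$ is a prime thick tensor ideal.
\end{ex}

Three more standard facts will be needed.

\begin{rem}\label{facts}
\begin{enumerate}[\rm(1)]
\item
In $\spc\dm(R)$ one has $\overline{\{\cQ\}}=\bigcap_{X\notin\cQ}\spp X=\{\cP\mid\cP\subseteq\cQ\}$.
\item
A thick subcategory contains $C\in\db(R)$ as soon as it contains $R/\q$ for all $\q\in\supp C$.
Indeed, truncation triangles build $C$ from shifts of its finitely many nonzero cohomology modules, and each of these has a finite filtration with quotients $R/\q$, where $\q\in\supp C$.
\item
Let $\cX$ be a thick subcategory.
The Verdier quotient functor $\dm(R)\to\dm(R)/\cX$ is exact, and the objects it sends to zero are precisely those of $\cX$; see \cite[Section 2.1]{N2}.
In particular, it inverts every morphism whose cone lies in $\cX$.
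\end{enumerate}
\end{rem}

\section{Main theorems}

The two subsections are independent of each other.

\subsection{Noetherianity}

\begin{thm}[Matsui]\label{noeth}
Suppose that the space $\spc\dm(R)$ is noetherian.
Then $R$ has only finitely many prime ideals.
\end{thm}

\begin{proof}
Suppose that $\p_1,\p_2,\dots$ are pairwise distinct prime ideals.
As in \cite{M}, consider $X_n:=\bigoplus_{i\ge n}(R/\p_i)[i]\in\dm(R)$.
Since $X_{n+1}$ is a direct summand of $X_n$, the closed sets $\spp X_n$ decrease.
Given $N$, choose $m\ge N$ such that $\p_m$ has the least height among the $\p_i$ with $i\ge N$.
Then $\p_m$ contains no $\p_i$ with $i>m$, so $\cS(\p_m)$ lies in $\spp X_m$ but not in $\spp X_{m+1}$.
Thus the chain never stabilizes.
\end{proof}

\begin{rem}
Using the computation in \cite{SZ}, Zhu \cite{Z} has shown that $\spc\dm(R)$ is noetherian if and only if $R$ is artinian.
\end{rem}

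\subsection{Connectedness}

The following proposition constructs the map $\fs$ and contains everything we need to know about it.

\begin{prop}\label{key}
For each $\cP\in\spc\dm(R)$ there is a unique prime ideal $\fs(\cP)$ of $R$ such that the following are equivalent for all $\q\in\spec R$:
$$
\mathrm{(a)}\ \ \q\subseteq\fs(\cP),\qquad
\mathrm{(b)}\ \ \cP\subseteq\cS(\q),\qquad
\mathrm{(c)}\ \ R/\q\notin\cP.
$$
\end{prop}

The equivalence of (a) and (b) says that $\bigcup_{X\in\cP}\supp X=\{\q\mid\q\not\subseteq\fs(\cP)\}$.
This is the property that characterizes $\fs$ in \cite[Proposition 3.4(5)]{M}, so our map is the one used there.
Here is the precise form of the main theorem.

\begin{thm}[Matsui]\label{main}
For every $C\in\db(R)$, taking images and preimages under $\fs$ gives mutually inverse bijections
\begin{enumerate}[\rm(1)]
\item
between the connected components of $\spp C$ and those of $\supp C$;
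\item
between the irreducible components of $\spp C$ and those of $\supp C$.
\end{enumerate}
\end{thm}

Both statements will be deduced from one lemma of linear algebra.

\begin{lem}\label{factor}
Let $X\in\dm(R)$ and $\p\in\supp X$, and put $A:=R/\p$.
Then for some $a\in R\setminus\p$, the multiplication map $a:A\to A$ factors through a shift of $X\lt A$.
\end{lem}

\begin{proof}
We may take $X$ to be a right bounded complex of free modules of finite rank.
Then $X\lt A=X\otimes_RA$, and its differentials $d^i$ are matrices over the domain $A$.
By \eqref{nak}, this complex is not exact over the fraction field $\kappa(\p)$; after shifting, it is not exact in degree $0$.
Over $\kappa(\p)$, choose a cycle $v$ of degree $0$ that is not a boundary, and a linear form $w$ that vanishes on the boundaries but not on $v$.
Thus $v$ is a column vector and $w$ is a row vector with
$$
d^0v=0,\qquad wd^{-1}=0,\qquad wv\ne0.
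$$
Clearing denominators preserves these conditions, so we may assume that $v$ and $w$ have entries in $A$.
They then define chain maps
$$
A\xrightarrow{\ v\ }X\otimes_RA\xrightarrow{\ w\ }A,
$$
whose composite is multiplication by $wv\in A\setminus\{0\}$.
Let $a\in R$ be a lift of $wv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Uniqueness holds because $\fs(\cP)$ must be the largest $\q$ satisfying (c).
Since $R\notin\cP$, Remark \ref{facts}(2) gives a prime ideal $\p$ with $A:=R/\p\notin\cP$.
Choose $\p$ maximal with this property, and put $\fs(\cP):=\p$.
For every $a\in R\setminus\p$ there is an exact triangle
\begin{equation}\tag{$*$}\label{tri}
A\xrightarrow{\ a\ }A\to A/aA\to A[1]\qquad\text{with }A/aA\in\cP.
\end{equation}
Indeed, $a$ is a nonzerodivisor on $A$, and every prime in $\supp(A/aA)$ strictly contains $\p$, so Remark \ref{facts}(2) applies.

(a)$\Rightarrow$(b):
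Suppose that $X\in\cP$ and $X_\q\ne0$.
Then $X_\p\ne0$, so by Lemma \ref{factor} some $a:A\to A$ with $a\notin\p$ factors through an object of $\cP$.
In $\dm(R)/\cP$ this morphism is zero, and by \eqref{tri} it is also invertible.
Hence $A\in\cP$ by Remark \ref{facts}(3), a contradiction.

(b)$\Rightarrow$(c):
This holds because $(R/\q)_\q\ne0$.

(c)$\Rightarrow$(a):
Suppose that there is an element $a\in\q\setminus\p$.
Tensoring \eqref{tri} with $R/\q$ makes its first map zero.
Hence $A\lt R/\q$ is a direct summand of $(A/aA)\lt R/\q\in\cP$.
As $\cP$ is prime and $A\notin\cP$, we get $R/\q\in\cP$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first read off three properties of $\fs$ from Proposition \ref{key}.
\begin{enumerate}[\rm(i)]
\item
\emph{The map $\fs$ is surjective.}
Indeed, $R/\q\notin\cS(\p)$ means $\q\subseteq\p$, so $\fs(\cS(\p))=\p$.
\item
\emph{For each $\q\in\spec R$, the set $\fs^{-1}(\V(\q))$ is closed and irreducible.}
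Indeed, it equals $\overline{\{\cS(\q)\}}$ by (a)$\Leftrightarrow$(b) and Remark \ref{facts}(1).
\item
\emph{One has $\spp C=\fs^{-1}(\supp C)$.}
If $C\in\cP$, then $\fs(\cP)\notin\supp C$ by (a)$\Rightarrow$(b).
If $C\notin\cP$, then $R/\q\notin\cP$ for some $\q\in\supp C$ by Remark \ref{facts}(2), and so $\fs(\cP)\in\V(\q)\subseteq\supp C$ by (c)$\Rightarrow$(a).
\end{enumerate}
Since $C$ is bounded, $\supp C$ is closed in $\spec R$.
Let $Z_1,\dots,Z_n$ be its irreducible components, and put $W_i:=\fs^{-1}(Z_i)$.
By (ii) and (iii), the $W_i$ are irreducible closed sets with union $\spp C$.
By (i), we have $\fs(W_i)=Z_i$ and
$$
W_i\subseteq W_j\iff Z_i\subseteq Z_j,\qquad
W_i\cap W_j\ne\emptyset\iff Z_i\cap Z_j\ne\emptyset.
$$

Every irreducible subset of $\spp C$ lies in some $W_i$, and by the first equivalence there are no inclusions among the $W_i$.
So they are the irreducible components of $\spp C$, which proves (2).

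Now form the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined when $Z_i$ meets $Z_j$.
As $\Gamma$ runs over the connected components of this graph, the sets $\bigcup_{i\in\Gamma}Z_i$ form a finite partition of $\supp C$ into closed connected sets.
Hence they are the connected components of $\supp C$.
By the second equivalence the $W_i$ define the same graph, so the sets $\bigcup_{i\in\Gamma}W_i$ are the connected components of $\spp C$.
This proves (1).
\end{proof}

Counting components gives \cite[Corollary 3.12]{M}.

\begin{cor}\label{conn}
Let $C\in\db(R)$.
If one of the spaces $\spp C$ and $\supp C$ is connected (resp.\ irreducible), then so is the other.
This applies in particular to $\spp R=\spc\dm(R)$ and $\supp R=\spec R$.
\end{cor}

We also recover Matsui's analogue of a theorem of Carlson \cite{C}.

\begin{cor}
Every indecomposable finitely generated $R$-module $M$ has connected Balmer support.
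\end{cor}

\begin{proof}
Otherwise $\supp M\cong\spec(R/\ann M)$ is disconnected by Corollary \ref{conn}, so $R/\ann M$ has an idempotent $e\ne0,1$.
As $M$ is faithful over this ring, both summands of $M=eM\oplus(1-e)M$ are nonzero, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
P.~Balmer, The spectrum of prime ideals in tensor triangulated categories, \emph{J. Reine Angew. Math.} \textbf{588} (2005), 149--168.

\bibitem{C}
J.~F.~Carlson, The variety of an indecomposable module is connected, \emph{Invent. Math.} \textbf{77} (1984), 291--299.

\bibitem{CI}
J.~F.~Carlson and S.~B.~Iyengar, Thick subcategories of the bounded derived category of a finite group, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 2703--2717.

\bibitem{H}
M.~J.~Hopkins, Global methods in homotopy theory, in \emph{Homotopy theory (Durham, 1985)}, London Math. Soc. Lecture Note Ser. \textbf{117}, Cambridge Univ. Press, 1987, 73--96.

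\bibitem{M}
H.~Matsui, Connectedness of the Balmer spectra of right bounded derived categories, arXiv:1705.04631 (2017).

\bibitem{MT}
H.~Matsui and R.~Takahashi, Thick tensor ideals of right bounded derived categories, \emph{Algebra Number Theory} \textbf{11} (2017), 1677--1738.

\bibitem{N}
A.~Neeman, The chromatic tower for $D(R)$, \emph{Topology} \textbf{31} (1992), 519--532.

\bibitem{N2}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton Univ. Press, 2001.

\bibitem{S}
B.~Sanders, The Serre--Grothendieck finiteness theorem for the cohomology of coherent sheaves, arXiv:2609.28945 (2026).

\bibitem{SZ}
B.~Sanders and Y.~Zhang, The Balmer spectrum of pseudo-coherent complexes over a discrete valuation ring, arXiv:2508.17603 (2025).

\bibitem{Z}
L.~Zhu, Spectra, growth, and localization in half-bounded tensor triangular geometry, arXiv:2610.34469 (2026).

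\end{thebibliography}

\end{document}
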